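\documentclass[letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}
\newtheorem{observation}{Observation}

\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\poa}{\mathrm{PoA}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\users}{\mathcal{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ve}{\varepsilon}
\newcommand{\RM}{\textsc{Random-Markup}}

\begin{document}

\title{Resource-Aware Cost-Sharing with Arbitrary Priors, or None}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Selfish users choose paths in a network, and each edge must recover its load-dependent cost from those who use it. A \emph{resource-aware} cost-sharing mechanism knows the network, but each edge sees only its own users. For general cost functions the known bounds on the price of anarchy (PoA) of such mechanisms are polynomial, even on parallel machines. Earlier work got around this by giving the mechanism information about the demand: two users who always participate, independent arrivals with known probabilities, or an accurate prediction.

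We show that randomization can replace all of this information. We design a randomized mechanism that is always stable, almost surely has a unique equilibrium, and achieves a polylogarithmic expected PoA for \emph{every} set of users in three settings: parallel machines and series-parallel networks with arbitrary cost functions; symmetric games on any network with polynomially growing costs; and undirected networks with arbitrary terminal pairs and concave costs. Deterministic mechanisms therefore achieve the same bounds under any prior, however correlated. For directed networks with concave costs and $\kappa$ distinct terminal pairs, we show that the best PoA is $\sqrt{\kappa}$ up to polylogarithmic factors.
\end{abstract}

\section{Introduction}
We study a basic problem of decentralized resource allocation. A network serves $N$ registered users, and on a given day an unknown subset of $n$ of them is present. Each of these picks a path between her two terminals. Every edge generates a cost that depends on its load, and a cost-sharing mechanism bills this cost to the users of the edge. Everybody wants a small bill, so the mechanism defines a game. When the network consists of parallel edges, this is the problem of scheduling selfish jobs on machines.

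Splitting the cost equally can lead to a \emph{price of anarchy} (PoA) of $n$~\cite{ADKTWR08}. Chen, Roughgarden, and Valiant~\cite{CRV10} therefore proposed to design the mechanism, subject to two requirements: it must be \emph{stable}, meaning that a pure Nash equilibrium always exists, and it must be decentralized. For undirected networks with \emph{constant} edge costs they achieved a polylogarithmic PoA with \emph{oblivious} mechanisms, in which an edge knows nothing about the rest of the system. This does not carry over to load-dependent costs, where a linear lower bound holds already for concave costs on parallel machines~\cite{vFH13}.

\emph{Resource-aware} mechanisms~\cite{CS16,CGS17} may also use the network and its cost functions, although an edge still does not know who is present elsewhere. They achieve a constant PoA on several classes of networks, provided that all users have the same terminals and the costs are all convex or all concave~\cite{CGS17,CGLS20}. Dropping either condition leads to lower bounds of $\Omega(\sqrt n)$~\cite{CGS17,CGLS20}. In response, Gkatzelis, Pountourakis, and Sgouritsa~\cite{GPS21} gave the mechanism prior information. On parallel machines whose costs satisfy $c(\ell+1)=O(c(\ell))$, they obtained a constant PoA when two known users are always present, and a logarithmic expected PoA when users arrive independently with known probabilities. Gkatzelis, Kollias, Sgouritsa, and Tan~\cite{GKST22} then handled arbitrary costs on series-parallel networks given a prediction of $n$, with a PoA that is linear in the additive prediction error.

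Two questions remain. Does a good mechanism really need information about the demand? And can the polylogarithmic guarantee for general undirected networks be extended from constant costs to economies of scale? We show that no such information is needed if the mechanism may toss coins, and that the same mechanism answers the second question affirmatively.

\subsection{Our Results}
Our mechanism, \RM, gives each registered user a public random ticket once, in advance. The charges on an edge depend on the tickets of its users. The guarantees hold for every fixed set of present users, in expectation over the tickets, and they count all payments, including overcharges. Every draw gives a stable mechanism. Almost surely the equilibrium is unique, even among coarse correlated equilibria, and one round of best responses in priority order reaches it. By averaging, each guarantee also yields a deterministic mechanism for any prior over sets of users.

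\paragraph{Games with arbitrary cost functions.}
We first allow any non-decreasing costs, including hard capacities. Without information about the demand, the best previous bound here was $O(n)$, even for parallel machines~\cite{CGS17,GKST22}.

\vspace{0.05in}
\noindent{\bf Theorem:} For symmetric games with arbitrary cost functions on a series-parallel network whose paths have at most $D$ edges, a randomized stable resource-aware mechanism achieves an expected PoA of $O(\log n\cdot\log(nD)\cdot(\log\log n)^2)$.
\vspace{0.05in}

Parallel machines have $D=1$, so this circumvents the $\Omega(\sqrt n)$ bound of~\cite{CGS17}.\footnote{That bound concerns deterministic mechanisms. As pointed out in~\cite{GPS21}, it also assumes that the total charge on a machine depends only on its load. Our charges depend on the identities of the users, as do those of~\cite{GPS21}.} It also removes both the independence assumption and the growth assumption from the stochastic result of~\cite{GPS21}, at the price of roughly one more logarithmic factor.

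\paragraph{Games on general networks.}
Our main result allows any undirected network and any terminals. To our knowledge, no polylogarithmic PoA was known for this class, even with randomization.

\vspace{0.05in}
\noindent{\bf Theorem:} For every undirected network with concave cost functions and arbitrary terminal pairs, a randomized stable resource-aware mechanism achieves an expected PoA of $O(\log^5N)$.
\vspace{0.05in}

The bound does not depend on the size of the network or the range of the costs, and the mechanism can be constructed in polynomial time. For symmetric games on any directed or undirected network, we obtain $O_d(\log^{d+2}N)$ for all costs that grow at most like a polynomial of degree $d$. These costs need not be convex or concave.

\paragraph{Limits.}
Without symmetry, directed networks are inherently harder.

\vspace{0.05in}
\noindent{\bf Theorem:} For directed networks with concave costs and $\kappa$ distinct terminal pairs, an expected PoA of $O(\sqrt{\kappa\log \kappa}\,\log^3N)$ is achievable. In the worst case $\Omega(\sqrt \kappa)$ is unavoidable, even with a known prior.
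\vspace{0.05in}

We also show that every randomized \emph{ordered} mechanism, the class to which ours belongs, has an expected PoA of $\Omega(\sqrt{\log N})$ on parallel machines. We do not determine the optimal exponents in the polylogarithmic bounds.

\paragraph{Technical obstacles.}
The absence of a prior forces the designer to prepare several plans, one of which suits the actual demand. No edge knows which plan that is, and no user volunteers to pay its setup costs. Moreover, prices are attached to edges, so a user can splice together cheap pieces of different plans and advance none of them.

A ticket names a random plan, which the user sees at its true price, and a random \emph{markup} $w$ that multiplies her prices under all other plans. We draw $w$ with a tail of order $1/w$, so its mean is logarithmic. The key fact is that, however the user splices, her expected spending on her own plan is essentially at least the true price of her cheapest path. The right plan can absorb only a limited amount of spending, and this bounds what \emph{everybody} pays. For undirected networks we combine this with a structural result that may be useful elsewhere: each user can be given $O(\log N)$ paths in advance so that, in expectation, any set of users has an $O(\log^3N)$-approximate routing on these paths.

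\subsection{Related Work}
The closest papers are~\cite{GPS21,GKST22}, discussed above. From~\cite{GPS21} we borrow the use of optimal solutions at geometrically increasing cost levels. We do not use their enforcers. Christodoulou et al.~\cite{CGLS20} obtained a PoA of $2+\ve$ for symmetric games with concave costs on acyclic networks, and of $1$ for convex costs on series-parallel networks. Their $\Omega(\sqrt n)$ bounds are for multicast games. For undirected multicast games with constant costs, priors are known to give a constant PoA~\cite{CS16,CLS19}, and~\cite{CS16} uses a randomized ordered protocol for this purpose. The bound of~\cite{CRV10} for arbitrary terminal pairs comes from greedy online Steiner forest, whose ratio was recently shown to be $\Theta(\log n\log\log n)$~\cite{GHHJ26}.

Minimizing concave costs in an undirected network is the non-uniform buy-at-bulk problem. It has polylogarithmic offline and online algorithms~\cite{CHKS10,CEKP18}, and recently a logarithmic approximation~\cite{GH26}. These algorithms see all the demands that have arrived. Closer to us is the greedy algorithm of Charikar and Karagiozova~\cite{CK05}, which inflates the $i$-th demand of a random order by $n/i$ and has ratio $\exp(O(\sqrt{\log n\log\log n}))$. Our markups have the same tail as their inflation factors, which is the equal-revenue distribution of auction theory. Charging a randomized algorithm to its progress on a fixed solution is familiar from vertex cover~\cite{P85} and online facility location~\cite{M01}.

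Routing on a few precomputed paths is known as semi-oblivious routing, and has been studied for congestion~\cite{ZHR23}. Our construction uses one metric per load scale, as is common for buy-at-bulk~\cite{MMP00}, and the exponential-shift clustering of~\cite{MPX13,MPVX15}. Our bounds for directed networks adapt the greedy rule and the finite-geometry approach of Jia et al.~\cite{JLNRS05} for universal set cover.

\section{Preliminaries}
Let $G=(V,E)$ be a directed or undirected network, possibly with parallel edges, and let $\users$ be a universe of $N\ge2$ users. The strategies of user $i$ are the simple paths from $s_i$ to $t_i$. A game is \emph{symmetric} if all users have the same terminals. Each edge has a non-decreasing cost function $c_e:\mathbb N\to[0,\infty]$ with $c_e(0)=0$, and a load vector $x$ has cost $C(x)=\sum_e c_e(x_e)$.

We write $S\subseteq\users$ for the set of present users, $n=|S|$ for its size, and $\opt(S)$ for the minimum cost of routing it. In symmetric games we also write $\opt(n)$. We assume that $\delta_i=\opt(\{i\})$ is positive and finite, and we consider only nonempty sets with $\opt(S)<\infty$. The $m$-th harmonic number is $H_m$. In asymptotic bounds, $\log x$ means $\max\{1,\log_2x\}$.

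{\bf Resource-Aware Mechanisms.} A mechanism specifies the share $\xi_e(i,T)\in[0,\infty]$ that $i\in T$ pays when $T$ is the set of users of $e$. The shares must satisfy $\sum_{i\in T}\xi_e(i,T)\ge c_e(|T|)$, so overcharging is allowed. They may depend on $G$, the costs, and $\users$, but not on $S$. A user pays the sum of her shares along her path.

{\bf Stability and Price of Anarchy.} A profile is a \emph{pure Nash equilibrium} (PNE) if no user can lower her payment by changing her path. A mechanism is \emph{stable} if a PNE exists for every $S$. We let $\poa(S)$ be the largest total payment in a PNE, divided by $\opt(S)$.

{\bf Ordered Mechanisms.} A mechanism is \emph{ordered} if there is an ordering $\pi$ of $\users$ such that $\xi_e(i,T)$ depends only on $i$ and on the members of $T$ that precede her. In the \emph{sequential profile} of $S$, the users move in the order $\pi$ and each takes a cheapest path, breaking ties by a fixed rule.

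\begin{observation}\label{obs:ordered}
In an ordered mechanism the sequential profile is a PNE. If each user has a unique cheapest path of finite price when she moves, then it is the only PNE and the only coarse correlated equilibrium.
\end{observation}
Indeed, a user's prices do not depend on later users. Uniqueness follows by induction along $\pi$.

{\bf Randomization and Priors.} A randomized mechanism is a distribution over mechanisms. The draw is public before the game is played, and $S$ does not depend on it. A \emph{prior} is any distribution over the sets $S$. Exchanging two expectations gives the following.

\begin{observation}\label{obs:prior}
Suppose that a distribution over stable mechanisms satisfies $\E[\poa(S)]\le\rho(S)$ for every $S$. Then for every prior $P$, some deterministic stable mechanism satisfies $\E_{S\sim P}[\poa(S)]\le\E_{S\sim P}[\rho(S)]$.
\end{observation}

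{\bf Classes of Cost Functions.} A cost function is \emph{concave} if it is finite and $c(\ell+1)-c(\ell)$ is non-increasing. Such a function is subadditive, and $c(\ell)/\ell$ is non-increasing. A cost function has \emph{degree $d$} if it is finite and $c(k\ell)\le k^dc(\ell)$ for all positive integers $k$ and $\ell$. Every finite function with $c(2\ell)=O(c(\ell))$ has constant degree.

\section{The Random-Markup Mechanism}\label{sec:markup}

\subsection{Warm-up: One Large Machine}
The following informal example explains the design. One machine costs $\beta$ and holds $\beta^2$ jobs, and many small machines cost $1$ and hold one job each. If the small machines are priced below $\beta$, nobody opens the large one, and $\beta^2$ users generate a cost of $\beta^2$ instead of $\beta$. If they are priced at $\beta$ or more, then $2\beta^2$ users pay at least $\beta^3$ instead of about $\beta^2$.

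Suppose instead that each user sees the small machines at her own random price $w$, which exceeds $\beta$ with probability about $1/\beta$. Then somebody opens the large machine after about $\beta$ users, when the cost wasted so far is comparable to the cost of that machine. A tail of order $1/w$ achieves this for all $\beta$ at once. In general we do not know which resources deserve a markup, so we choose those at random too.

\subsection{Quotes and Tickets}
An edge processes its users in a fixed order $\pi$. It offers each of them one \emph{quote} for every \emph{type}, where the types play the role of the plans. It records which type was accepted.

\begin{definition}
A \emph{quote system} has a finite set of types, a probability distribution $(q_\tau)$ over them, and an integer cap $W_\tau\ge1$ for each type. A \emph{history} is a list of (user, type) pairs whose users appear in the order $\pi$. For every edge $e$, type $\tau$, history $h$, and later user $i$, the system specifies a quote $b_e^\tau(i,h)\in[0,\infty]$. The quotes must cover the cost: every history $(i_1,\sigma_1),\dots,(i_\ell,\sigma_\ell)$, with prefixes $h_0,h_1,\dots$, satisfies
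\begin{equation}\label{eq:cover}
\sum_{r=1}^{\ell}b_e^{\sigma_r}(i_r,h_{r-1})\ \ge\ c_e(\ell).
\end{equation}
\end{definition}

\paragraph{Tickets.} The users receive independent tickets. User $i$ gets a type $\tau_i$ drawn from $(q_\tau)$. With $W=W_{\tau_i}$, she then gets a markup $w_i$ distributed as
\[
\Prob[w_i=1]=\frac1W,\qquad \Prob[w_i=w]=\frac1{w(w-1)}\quad\text{for }w=2,\dots,W.
\]
This distribution has mean $H_W$, so $\E[w_i]=\bar H:=\sum_\tau q_\tau H_{W_\tau}$. To break ties, she also gets an independent toll $\ve_{ie}$ for each edge, uniform in $[0,\min_j\delta_j/(N|E|)]$. The tolls on any path total at most $\opt(S)/N$.

\paragraph{Protocol.} Given its set $T$ of users, edge $e$ starts with the empty history and goes through $T$ in the order $\pi$. If the history is $h$ when it reaches $i$, it charges
\[
\xi_e(i,T)\ =\ \ve_{ie}+\min\Big\{\,b_e^{\tau_i}(i,h),\ \ w_i\cdot\min_{\sigma\ne\tau_i}b_e^\sigma(i,h)\Big\}.
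\]
We say that $i$ \emph{accepts} the quote attaining the minimum, with ties broken by a fixed rule. The edge appends $i$ and the type of that quote to the history.

By~\eqref{eq:cover}, every draw of the tickets defines a resource-aware mechanism. It is ordered, and hence stable. To bound its PoA we only need to exhibit a good type for each user. These types appear only in the analysis, so they may depend on $S$.

\begin{definition}\label{def:cert}
A \emph{$(q,B)$-certificate} for $S$ assigns to each $i\in S$ a type $\tau_i^*$ with $q_{\tau_i^*}\ge q$ and $W_{\tau_i^*}\ge n$, so that the following hold in the sequential profile for every draw of the tickets.
\begin{itemize}
\item[(a)] When $i$ moves, she has a path whose type-$\tau_i^*$ quotes total at most $B$.
\item[(b)] The type-$\tau_i^*$ quotes that $i$ accepts, summed over all $i\in S$ with $\tau_i=\tau_i^*$, total at most $B$.
\end{itemize}
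\end{definition}

\begin{theorem}\label{thm:markup}
If $S$ has a $(q,B)$-certificate with $q>0$ and $B<\infty$, then \RM\ almost surely has a unique equilibrium for $S$, and
\[
\E[\poa(S)]\ \le\ \bar H\Big(1+\frac1q\Big)\Big(1+\frac{B}{\opt(S)}\Big).
\]
\end{theorem}

\begin{proof}
By (a), every user has a path of finite price when she moves. Her tolls are continuous and independent of the rest of her prices, so two such paths tie with probability zero. By Observation~\ref{obs:ordered}, it suffices to bound the expected payment in the sequential profile. Let $B'=B+\opt(S)$.

Fix $i\in S$, and condition on her tolls and on the tickets of her predecessors. Call this information $\mathcal F_i$. It determines every quote that she is offered, and it is independent of $(\tau_i,w_i)$. Let $W=W_{\tau_i^*}$. For $1\le w\le W$, let $f(w)$ be her payment if she has type $\tau_i^*$ and markup $w$, and write
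\[
f(w)=w\,M_w+U_w .
\]
Here $U_w$ is the sum of her tolls and accepted type-$\tau_i^*$ quotes, and $M_w$ is the sum of her other accepted quotes. By (a), $f(W)\le B'$.

Let $y_i=f(1)$. With markup $1$ her type does not affect her prices, and a markup of $w_i$ multiplies each price by at most $w_i$. So her actual payment is at most $w_iy_i$, which has conditional expectation $\bar Hy_i$.

It remains to bound $y_i$. With markup $w-1$ she could use the path and the quotes that she uses with markup $w$. Hence $f(w-1)\le(w-1)M_w+U_w$, and
\[
\frac{f(w-1)}{w-1}-\frac{f(w)}{w}\ \le\ \frac{U_w}{w(w-1)}.
\]
The coefficient of $U_w$ is exactly the probability of markup $w$. Summing over $w=2,\dots,W$ gives
\[
y_i\ \le\ \E[U_{w_i}\mid\mathcal F_i,\ \tau_i=\tau_i^*]+\frac{f(W)}{W}.
\]
Let $X_i=U_{w_i}$ if $\tau_i=\tau_i^*$, and $X_i=0$ otherwise. Then $y_i\le\E[X_i\mid\mathcal F_i]/q+B'/n$. By (b) and the bound on the tolls, $\sum_{i\in S}X_i\le B'$ always holds. The expected total payment is therefore at most
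\[
\bar H\sum_{i\in S}\E[y_i]\ \le\ \bar H\Big(\frac{B'}q+B'\Big).\qedhere
\]
\end{proof}

\section{Resource-Aware Mechanism for Games with Arbitrary Cost Functions}\label{sec:sp}
A \emph{series-parallel} network is a single edge directed from $s$ to $t$, or a series or parallel composition of two such networks. In this section all users travel from $s$ to $t$, and $D$ is the largest number of edges on an $s$--$t$ path. We need one standard property.

\begin{lemma}\label{lem:sp}
Let $x$ and $x'$ be $s$--$t$ flows in a series-parallel network, where $x$ has the smaller value. Then some $s$--$t$ path has $x_e<x'_e$ on all of its edges.
\end{lemma}
\begin{proof}
This is clear for one edge. In a series composition, $x$ has the smaller value in both parts, and we concatenate the paths given by induction. In a parallel composition it has the smaller value in at least one part, and we take the path from that part.
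\end{proof}

Scale the costs so that $\opt(1)=1$. Following~\cite{GPS21}, for each integer $k\ge0$ let $a_k=\max\{a\le N:\opt(a)\le2^k\}$, and let $x^k$ be an optimal load vector for $a_k$ users. We call $k$ a \emph{level}.

{\bf Brief description of the quotes.} There may be too many levels to give each its own type, so a type represents a residue class of levels. Each quote carries a surcharge proportional to $2^k$. The surcharge is negligible up to the correct level and prohibitive at the next level of the same class. A type also includes a rough guess of $n$, which makes the bound independent of $N$.

\paragraph{Quotes.} Let $m_j=2^{2^j}$ for $j=0,\dots,J$, where $J$ is the first index with $m_J\ge N$. Let $L_j=\lceil\log_2(4m_jD)\rceil$. The types are the pairs $(j,r)$ with $0\le r<L_j$, and
\[
W_{(j,r)}=m_j,\qquad q_{(j,r)}=\frac{z}{2^j(j+1)^2L_j},
\]
where $z\in[1/2,1]$ normalizes the distribution. Since $H_{m_j}\le1+2^j$, we have $\bar H\le\sum_j2/(j+1)^2<4$.

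The type-$(j,r)$ quote for the $\ell$-th user of edge $e$ is
\[
c_e(\ell)-c_e(\ell-1)+\frac{2^k}{m_jD},
\]
where $k$ is the smallest level with $k\equiv r\pmod{L_j}$ and $x^k_e\ge\ell$. We call $k$ the level of the quote. If no such level exists, the quote is infinite. The marginal costs telescope, so~\eqref{eq:cover} holds.

\begin{theorem}\label{thm:sp}
For symmetric games on series-parallel networks with arbitrary cost functions, \RM\ with these quotes satisfies, for every $S$,
\[
\E[\poa(S)]=O\big(\log n\cdot\log(nD)\cdot(\log\log n)^2\big).
\]
\end{theorem}

\begin{proof}
Let $j$ be the smallest index with $m_j\ge n$, so that $2^j=O(\log n)$. Let $K$ be the smallest level with $\opt(n)\le2^K$, so that $n\le a_K$ and $2^K\le2\,\opt(n)$. We show that giving every user the type $\tau^*=(j,K\bmod L_j)$ is a certificate with $B=3\cdot2^K$.

When a user moves, her predecessors form a flow $x$ of value less than $a_K$. By Lemma~\ref{lem:sp}, she has a path with $x_e+1\le x^K_e$ on every edge. Its type-$\tau^*$ quotes have level at most $K$, so they total at most
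\[
C(x^K)+\frac{2^K}{m_j}\ \le\ \frac32\cdot2^K .
\]
This proves (a).

Her tolls are at most $2^K/2$, so a user whose type is $\tau^*$ pays at most $2\cdot 2^K$. A type-$\tau^*$ quote of level above $K$ has level at least $K+L_j$, and hence is at least $4\cdot2^K$. Such a user therefore accepts type-$\tau^*$ quotes only at levels up to $K$.

Each position $\ell$ on an edge is occupied by at most one user. The marginal-cost parts of these accepted quotes thus total at most
\[
\sum_e c_e\Big(\max_{k\le K}x_e^k\Big)\ \le\ \sum_{k\le K}C(x^k)\ <\ 2\cdot2^K .
\]
There are at most $nD$ of them, so their surcharges total at most $2^K$. This proves (b).

Finally, $1/q_{\tau^*}\le2^{j+1}(j+1)^2L_j$ and $L_j=O(\log(nD))$. Theorem~\ref{thm:markup} gives the bound.
\end{proof}

For parallel machines the bound is $O(g(n))$ with $g(n)=(\log n\log\log n)^2$. If a prior has $\tilde n$ users in expectation, then $g(n)=O(g(\tilde n)(1+n/\tilde n))$. By Observation~\ref{obs:prior}, every such prior admits a deterministic stable mechanism with expected PoA $O(g(\tilde n))$.

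\section{Resource-Aware Mechanism for Games on General Networks}\label{sec:general}

\subsection{Candidate Paths}
Suppose that each user $i$ is given \emph{candidate paths} $P_i^1,\dots,P_i^L$ in advance. An assignment of indices $\tau^*=(\tau_i^*)_{i\in S}$ induces the loads $x_e^\tau=|\{i\in S:\tau_i^*=\tau,\ e\in P_i^\tau\}|$. Its \emph{split cost} is $\sum_\tau C(x^\tau)$, in which each index pays for its own copy of the network.

\begin{lemma}\label{lem:paths}
For any candidate paths there is a quote system under which \RM\ has the following guarantee for every $S$.
\begin{itemize}
\item[(i)] If the costs are concave and some assignment has split cost $Q$, then $\E[\poa(S)]=O(L\log N)\cdot Q/\opt(S)$.
\item[(ii)] If the costs have degree $d$ and some assignment that gives all users the same index has split cost $Q$, then $\E[\poa(S)]=O(L^{d+1}\log N)\cdot Q/\opt(S)$.
\end{itemize}
\end{lemma}

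\begin{proof}
Let $\gamma=1$ in case (i) and $\gamma=L^d$ in case (ii). Use $L$ equally likely types, each with cap $N$. If the history $h$ contains $k$ pairs of type $\tau$, set
\[
b_e^\tau(i,h)=\begin{cases}\gamma\,\big(c_e(k+1)-c_e(k)\big)&\text{if }e\in P_i^\tau,\\ \infty&\text{otherwise.}\end{cases}
\]
If $k_\tau$ quotes of each type $\tau$ are accepted on $e$, they total at least $\gamma\sum_\tau c_e(k_\tau)$. This is at least $c_e(\sum_\tau k_\tau)$, by subadditivity in case (i) and by $\sum_\tau k_\tau\le L\max_\tau k_\tau$ in case (ii). So~\eqref{eq:cover} holds. Every user always has a path of finite price, so no infinite quote is accepted in the sequential profile.

We check that the assignment is a $(1/L,\gamma Q)$-certificate. In case (i), every finite quote on $e$ is at most $c_e(1)$, so the path $P_i^{\tau_i^*}$ satisfies (a). At most $x_e^\tau$ users with $\tau_i^*=\tau$ accept a type-$\tau$ quote on $e$. By concavity, the $r$-th of them accepts at most $c_e(r)-c_e(r-1)$, whatever other users have accepted. Summing gives (b).

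In case (ii), let $\tau$ be the common index. Only $x_e^\tau$ users of $S$ are offered a finite type-$\tau$ quote on $e$. Each such quote, and also the sum of the accepted ones, is therefore at most $\gamma c_e(x_e^\tau)$. This gives (a) and (b).

In both cases $Q\ge\opt(S)$ and $\bar H=H_N$, so Theorem~\ref{thm:markup} completes the proof.
\end{proof}

If the candidate paths are drawn at random, independently of $S$, we apply the lemma to each draw and replace $Q$ by its expectation. A first consequence concerns symmetric games.

\begin{theorem}\label{thm:sym}
For symmetric games on any network with costs of degree $d$, there is a randomized ordered mechanism with $\E[\poa(S)]=O_d(\log^{d+2}N)$ for every $S$.
\end{theorem}
\begin{proof}
For $a=0,\dots,\lceil\log_2N\rceil$, fix an optimal profile for $2^a$ users. Each user independently draws one of its $2^a$ paths uniformly, as her candidate with index $a$. Given $S$, assign to everybody the index $a$ with $n\le2^a<2n$, and let $x$ be the load vector of that optimal profile.

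The resulting load $X_e$ is binomial with mean at most $x_e$. If $x_e\ge1$, then $c_e(X_e)\le\lceil X_e/x_e\rceil^dc_e(x_e)$, and the Chernoff bound gives $\Prob[X_e\ge kx_e]\le2^{-k}$ for $k\ge6$. Hence $\E[Q]=O_d(\opt(2^a))$. Doubling an optimal profile shows that $\opt(2^a)\le\opt(2n)\le2^d\,\opt(n)$. Now apply Lemma~\ref{lem:paths}(ii).
\end{proof}

\subsection{Undirected Networks with Concave Cost Functions}
We now prove the main result.

\begin{theorem}\label{thm:undirected}
For every undirected network with concave costs and arbitrary terminal pairs, there is a randomized ordered mechanism with $\E[\poa(S)]=O(\log^5N)$ for every $S$.
\end{theorem}

The idea is that a user needs only one piece of information about the optimal solution: her average cost $R$ in it, up to a factor of two. Given $R$, she can follow a hierarchy of hubs that was built without knowing $S$.

\subsubsection{Preliminaries}
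Let $A=\lceil\log_2N\rceil$, and let $V_0$ be the set of terminals of all registered users, so $|V_0|\le2N$. For $a=0,\dots,A$, give each edge the length
\[
\lambda_a(e)=c_e(2^a)/2^a,
\]
and let $\dist_a$ be the shortest-path distance under these lengths. By concavity, $\lambda_a$ and $\dist_a$ are non-increasing in $a$, and
\begin{equation}\label{eq:leg}
c_e(k)\ \le\ \max\{k,2^a\}\,\lambda_a(e)\qquad\text{for all }k.
\end{equation}
Let $\Delta=12\ln(4N)$. The next lemma is a known property of exponential-shift clustering~\cite{MPX13,MPVX15}, and we include its short proof.

\begin{lemma}\label{lem:cluster}
For every $a$ and $R>0$ there is a random map $\phi:V_0\to V_0$ with two properties. First, $\dist_a(v,\phi(v))\le\Delta R$ always holds. Second, $\E[|\phi(Z)|^2]=O(1)$ for every set $Z\subseteq V_0$ that lies within $\dist_a$-distance $6R$ of some $y\in V_0$.
\end{lemma}
\begin{proof}
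Draw independent exponential variables $\theta_u$ of mean $12R$ for $u\in V_0$, and let $\phi(v)$ be the $u$ that maximizes $\theta_u-\dist_a(u,v)$. Comparing with $u=v$ gives $\dist_a(v,\phi(v))\le\max_u\theta_u$.

Let $Y_u=\theta_u-\dist_a(u,y)$. By the triangle inequality, every $u\in\phi(Z)$ has $Y_u\ge\max_{u'}Y_{u'}-12R$. So $|\phi(Z)|>k$ implies that the $k+1$ largest values $Y_u$ lie within $12R$ of each other. Condition on the $(k+1)$-st largest value and on the set of $k$ indices above it. By memorylessness, each of those $k$ values independently exceeds it by more than $12R$ with probability at least $1/\mathrm e$. Hence $\Prob[|\phi(Z)|>k]\le(1-1/\mathrm e)^k$, and the second moment is bounded.

Finally, condition on $\max_u\theta_u\le\Delta R$. This event has probability at least $1/2$, so the second moment at most doubles.
\end{proof}

\subsubsection{The candidate paths}
For a power of two $R$, with an integer exponent of either sign, draw maps $\phi^R_1,\dots,\phi^R_A$ from Lemma~\ref{lem:cluster}, one for each distance $\dist_a$. Let $\phi_0^R$ be the identity. All users share these maps. For each $a$ and each two terminals, fix one shortest path between them under $\lambda_a$, and call it their \emph{level-$a$ leg}.

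{\bf Definition of $P_i(R)$.} Let $\alpha=\alpha_i(R)$ be the smallest $a$ with $\dist_a(s_i,t_i)\le2R$. If there is none, let $P_i(R)$ be any path for $i$. Otherwise consider the walk through
\[
s_i,\ \phi^R_1(s_i),\ \dots,\ \phi^R_\alpha(s_i),\ \phi^R_\alpha(t_i),\ \dots,\ \phi^R_1(t_i),\ t_i .
\]
It joins $\phi^R_{a-1}(v)$ and $\phi^R_a(v)$ by their level-$a$ leg, and the two middle points by their level-$\alpha$ leg. We obtain $P_i(R)$ by deleting cycles from this walk. The walk has at most $2A+1$ legs. By the triangle inequality, each of its level-$a$ legs has $\lambda_a$-length at most $(2\Delta+2)R\le3\Delta R$.

{\bf Indices.} We use the $A+1$ indices $0,\dots,A$. Index $0$ holds a shortest path under $\lambda_0$, which has length $\delta_i$. For each $R=2^z\in[\delta_i/N,\delta_i)$, index $1+(z\bmod A)$ holds $P_i(R)$. These exponents $z$ are at most $A$ consecutive integers, so their indices are distinct. Any remaining index holds an arbitrary path for $i$.

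Only $O(N\log N)$ values of $R$ occur, and the construction needs only sampling and shortest-path computations. Theorem~\ref{thm:undirected} follows from Lemma~\ref{lem:paths}(i) and the next lemma.

\begin{lemma}\label{lem:semi}
For every $S$ there is an assignment of indices whose expected split cost is $O(\log^3N)\cdot\opt(S)$.
\end{lemma}

\begin{proof}
Write $\opt=\opt(S)$, and fix an optimal profile with paths $P_i^*$ and loads $x$. Let
\[
\rho_i=\sum_{e\in P_i^*}\frac{c_e(x_e)}{x_e},
\]
so that $\sum_{i\in S}\rho_i=\opt$. Let $R_i$ be the smallest power of two that is at least $\max\{\rho_i,\opt/N\}$. Then $\sum_iR_i\le4\,\opt$. All $R_i$ lie in $[\opt/N,2\,\opt)$, so they take at most $A+1$ values.

If $R_i\ge\delta_i$, assign index $0$ to $i$. By subadditivity, these users cost at most $4\,\opt$ in total. Otherwise $R_i\in[\delta_i/N,\delta_i)$, because $\delta_i\le\opt$. We then assign the index of $P_i(R_i)$ and say that $i$ has \emph{class} $R_i$. Since $x_e\le2^A$ on every edge, $\dist_A(s_i,t_i)\le\rho_i\le R_i$, so $\alpha_i(R_i)$ exists.

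By subadditivity, we may bound the split cost by paying separately for each distinct leg of each class. By~\eqref{eq:leg}, a level-$a$ leg that class $R$ uses $k$ times costs at most $3\Delta R\max\{k,2^a\}$. We bound this by a \emph{variable part} $6\Delta Rk$ plus, if $a\ge2$, a \emph{fixed part} $3\Delta R\,2^a$. The variable parts total at most
\[
6\Delta(2A+1)\sum_iR_i\ =\ O(\Delta A)\cdot\opt .
\]

For the fixed parts, fix a class $R$ and a level $a\ge2$. Let $X$ be the set of terminals of the class-$R$ users with $\alpha_i(R)\ge a$. Only these users use level-$a$ legs, and each of them has $\dist_{a-1}(s_i,t_i)>2R$. Let $Y$ be a maximal subset of $X$ whose pairwise $\dist_{a-1}$-distances exceed $4R$. Neither $X$ nor $Y$ depends on the random maps.

\begin{claim}\label{cl:pack}
$|Y|\le\opt/(2^{a-1}R)$.
\end{claim}
\begin{proof}
View each edge $e$ as a segment of length $\lambda_{a-1}(e)$. Call $e$ \emph{heavy} if $x_e\ge2^{a-1}$, and \emph{light} otherwise. A heavy edge has length at most $c_e(x_e)/2^{a-1}$, so the heavy edges have total length at most $\opt/2^{a-1}$.

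Let $y\in Y$ be a terminal of one of the above users $i$. The path $P_i^*$ is longer than $2R$, and its portion of length $2R$ starting at $y$ lies in the ball of radius $2R$ around $y$. By concavity, a light edge of $P_i^*$ has length at most $c_e(x_e)/x_e$. Light edges therefore make up at most $\rho_i\le R$ of this portion, so the ball contains a length of at least $R$ of heavy edges. The balls around the points of $Y$ are disjoint, and the claim follows.
\end{proof}

For $y\in Y$, let $Z_y$ be the set of terminals within $\dist_{a-1}$-distance $4R$ of $y$. Let $Z'_y\supseteq Z_y$ be the set of those within $\dist_a$-distance $6R$. By maximality, the sets $Z_y$ cover $X$. A level-$a$ leg of class $R$ is of one of two kinds.
\begin{itemize}
\item It joins $\phi^R_{a-1}(v)$ and $\phi^R_a(v)$, where $v\in Z_y$ for some $y$.
\item It joins $\phi^R_a(s_i)$ and $\phi^R_a(t_i)$, where $s_i\in Z_y$ for some $y$ and $\dist_a(s_i,t_i)\le2R$. Then both $s_i$ and $t_i$ lie in $Z'_y$.
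\end{itemize}
In either case both ends lie in $\phi^R_{a-1}(Z_y)\cup\phi^R_a(Z'_y)$. The number of distinct legs is thus at most
\[
\sum_{y\in Y}\big(|\phi^R_{a-1}(Z_y)|+|\phi^R_a(Z'_y)|\big)^2,
\]
whose expectation is $O(|Y|)$ by Lemma~\ref{lem:cluster}. By Claim~\ref{cl:pack}, their fixed parts total $O(\Delta)\cdot\opt$ in expectation. Summing over the $O(A^2)$ pairs $(R,a)$ gives $O(\Delta A^2)\cdot\opt$, as required.
\end{proof}

\subsection{Directed Networks with Concave Cost Functions}
Call each distinct terminal pair a \emph{commodity}, and let $\kappa$ be the number of commodities. For directed networks we obtain candidate paths from the greedy rule of~\cite{JLNRS05}.

\begin{theorem}\label{thm:directed}
For every directed network with concave costs, there is a randomized ordered mechanism with $\E[\poa(S)]=O(\sqrt{\kappa\log\kappa}\,\log^3N)$ for every $S$.
\end{theorem}
\begin{proof}
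Fix $a\in\{0,\dots,\lfloor\log_2N\rfloor\}$. For a set $X$ of commodities, let $F_a(X)$ be the minimum cost of sending $2^a$ units of each, using one path per commodity. Partition the commodities by repeatedly removing a nonempty set $T$ of the remaining ones that minimizes $F_a(T)/\sqrt{|T|}$. A user's candidate with index $a$ is the path of her commodity in a fixed optimal solution for its part.

Given $S$, let $X_a$ be the set of commodities whose number of present users lies in $[2^a,2^{a+1})$, and assign index $a$ to these users. We have $F_a(X_a)\le\opt(S)$. To see this, route each commodity of $X_a$ along the optimal path of a uniformly random one of its present users. The expected loads are at most the optimal loads, and Jensen's inequality applies to the piecewise linear extensions of the costs.

Let $T_1,\dots,T_r$ be the parts that meet $X_a$, in order of removal. When $T_j$ was chosen, at least $r-j+1$ members of $X_a$ remained, and they formed a possible choice. By this fact and the Cauchy--Schwarz inequality,
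\[
\sum_{j=1}^rF_a(T_j)\ \le\ F_a(X_a)\sum_{j=1}^r\sqrt{\frac{|T_j|}{r-j+1}}\ \le\ \sqrt{\kappa H_\kappa}\cdot\opt(S).
\]
By subadditivity, the users with index $a$ cost at most twice this amount. Sum over $a$ and apply Lemma~\ref{lem:paths}(i).
\end{proof}

\section{Lower Bounds}\label{sec:lower}
The first bound shows that Theorem~\ref{thm:directed} is tight up to polylogarithmic factors. In particular, Theorem~\ref{thm:undirected} does not extend to directed networks, and Theorem~\ref{thm:sym} does not extend to asymmetric games. By Observation~\ref{obs:prior}, the bound also applies to randomized mechanisms.

\begin{theorem}\label{thm:lbdirected}
For every odd prime $p$ there are a directed single-sink network with constant costs and $N=\kappa=p^2$, and a prior $P$, such that every stable resource-aware mechanism has $\E_{S\sim P}[\poa(S)]\ge\sqrt\kappa/4$.
\end{theorem}
\begin{proof}
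The vertices are a sink and the points and lines of the affine plane $\mathbb F_p^2$. Each point is the source of one user and has a free edge to each of the $p+1$ lines through it. Each line has an edge to the sink that costs $1$ at any positive load. The prior picks a uniformly random line $\Lambda$ and a uniformly random set $S$ of $(p+1)/2$ of its points. Thus $\opt(S)=1$.

Fix a mechanism, and let $\Lambda(i)$ be a cheapest line for $i$ when she is alone. Given that $i\in S$, the line $\Lambda$ is uniform among the lines through $i$. The expected number of $i\in S$ with $\Lambda(i)=\Lambda$ is therefore $1/2$, and with probability at least $1/2$ there is none.

In that event, let every $i\in S$ use $\Lambda(i)$. The only line through two points of $S$ is $\Lambda$, so nobody uses an edge that is available to another present user. Everybody faces the same prices as when alone, so this profile is a PNE. It costs $(p+1)/2$.
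\end{proof}

The second bound shows that a polylogarithmic loss in Theorem~\ref{thm:sp} is unavoidable for ordered mechanisms, even if the ordering is random too.

\begin{theorem}\label{thm:lbordered}
For every integer $K\ge2$ there is a set of parallel machines, with $N=64^K$ users, on which every randomized ordered mechanism has $\E[\poa(S)]\ge\frac{3}{16}\sqrt K=\Omega(\sqrt{\log N})$ for some $S$.
\end{theorem}
\begin{proof}
Each machine has a constant cost up to its capacity and an infinite cost beyond it. For $k=1,\dots,K$, \emph{large} machine $k$ has cost and capacity $4^k$. There are also $N$ \emph{small} machines of cost $\sqrt K$ and capacity $1$. Let $\rho=\max_S\E[\poa(S)]$. We may assume that $\rho\le\sqrt K/3$. In particular, almost surely no sequential profile exceeds a capacity.

Consider the sequential profile of all of $\users$. Call the users on large machines \emph{exceptional}; there are at most $\frac43\cdot4^K$ of them. Every other user $i$ is alone on a small machine $j(i)$ and pays some amount $\mu_i$. Set $\mu_i=0$ for exceptional users. Since $\opt(\users)\le N\sqrt K$,
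\begin{equation}\label{eq:mu}
\E\Big[\sum_i\mu_i\Big]\ \le\ \rho N\sqrt K .
\end{equation}

Now fix $k$, let $n=4^k$, and let $S$ be a uniformly random set of $n$ users, so that $\opt(S)\le n$. If the sequential profile of $S$ uses no large machine of index at least $k$, then more than $2n/3$ users are on small machines, and $\poa(S)\ge2\rho$. By Markov's inequality, this has probability at most $1/2$.

Otherwise, let $i$ be the first user of such a machine. The mechanism is ordered, so she pays at least $n$. Since she chose a cheapest machine, one of the following holds:
\begin{enumerate}
\item $i$ is exceptional;
\item a predecessor of $i$ uses $j(i)$, so $j(i)$ is also used in the sequential profile of $S\setminus\{i\}$;
\item $\mu_i\ge4^k$.
\end{enumerate}
The expected number of users in $S$ of the first kind is at most $\frac43\cdot4^{-K}$. The machines $j(i)$ are distinct, so for each fixed set $S\setminus\{i\}$ fewer than $n$ choices of $i$ are of the second kind. The expected number of these is therefore at most $n^2/(N-n)\le2\cdot4^{-K}$. The two bounds add up to less than $1/4$, so the expected number of the third kind is at least $1/4$:
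\[
\frac{4^k}{N}\,\E\big[|\{i:\mu_i\ge4^k\}|\big]\ \ge\ \frac14 .
\]
Sum this over $k$, and use~\eqref{eq:mu} together with $\sum_{k:4^k\le\mu}4^k\le\frac43\mu$. We get $K/4\le\frac43\rho\sqrt K$, which is the claim.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADKTWR08} E.~Anshelevich, A.~Dasgupta, J.~Kleinberg, \'E.~Tardos, T.~Wexler, and T.~Roughgarden. The price of stability for network design with fair cost allocation. \emph{SIAM J. Comput.}, 38(4), 2008.

\bibitem{CEKP18} D.~Chakrabarty, A.~Ene, R.~Krishnaswamy, and D.~Panigrahi. Online buy-at-bulk network design. \emph{SIAM J. Comput.}, 47(4), 2018.

\bibitem{CK05} M.~Charikar and A.~Karagiozova. On non-uniform multicommodity buy-at-bulk network design. In \emph{STOC}, 2005.

\bibitem{CHKS10} C.~Chekuri, M.~Hajiaghayi, G.~Kortsarz, and M.~R. Salavatipour. Approximation algorithms for nonuniform buy-at-bulk network design. \emph{SIAM J. Comput.}, 39(5), 2010.

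\bibitem{CRV10} H.-L. Chen, T.~Roughgarden, and G.~Valiant. Designing network protocols for good equilibria. \emph{SIAM J. Comput.}, 39(5), 2010.

\bibitem{CGLS20} G.~Christodoulou, V.~Gkatzelis, M.~Latifian, and A.~Sgouritsa. Resource-aware protocols for network cost-sharing games. In \emph{EC}, 2020. arXiv:2007.03751.

\bibitem{CGS17} G.~Christodoulou, V.~Gkatzelis, and A.~Sgouritsa. Cost-sharing methods for scheduling games under uncertainty. In \emph{EC}, 2017. Journal version: Resource-aware cost-sharing methods for scheduling games, \emph{Oper. Res.}, 72(1), 2024.

\bibitem{CLS19} G.~Christodoulou, S.~Leonardi, and A.~Sgouritsa. Designing cost-sharing methods for Bayesian games. \emph{Theory Comput. Syst.}, 63, 2019.

\bibitem{CS16} G.~Christodoulou and A.~Sgouritsa. Designing networks with good equilibria under uncertainty. In \emph{SODA}, 2016.

\bibitem{vFH13} P.~von Falkenhausen and T.~Harks. Optimal cost sharing for resource selection games. \emph{Math. Oper. Res.}, 38(1), 2013.

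\bibitem{GHHJ26} I.~Gholami, I.~Hajiaghayi, M.~Hajiaghayi, and P.~Jabbarzade. The tight competitive ratio of greedy for online Steiner forest. arXiv:2610.40569, 2026.

\bibitem{GH26} I.~Gholami and M.~Hajiaghayi. Nonuniform buy-at-bulk network design: Tight approximation and LP integrality gap. arXiv:2611.06894, 2026.

\bibitem{GKST22} V.~Gkatzelis, K.~Kollias, A.~Sgouritsa, and X.~Tan. Improved price of anarchy via predictions. In \emph{EC}, 2022. arXiv:2205.04252.

\bibitem{GPS21} V.~Gkatzelis, E.~Pountourakis, and A.~Sgouritsa. Resource-aware cost-sharing mechanisms with priors. In \emph{EC}, 2021. arXiv:2106.01588.

\bibitem{JLNRS05} L.~Jia, G.~Lin, G.~Noubir, R.~Rajaraman, and R.~Sundaram. Universal approximations for TSP, Steiner tree, and set cover. In \emph{STOC}, 2005.

\bibitem{M01} A.~Meyerson. Online facility location. In \emph{FOCS}, 2001.

\bibitem{MMP00} A.~Meyerson, K.~Munagala, and S.~Plotkin. Cost-distance: Two metric network design. In \emph{FOCS}, 2000.

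\bibitem{MPVX15} G.~L. Miller, R.~Peng, A.~Vladu, and S.~C. Xu. Improved parallel algorithms for spanners and hopsets. In \emph{SPAA}, 2015.

\bibitem{MPX13} G.~L. Miller, R.~Peng, and S.~C. Xu. Parallel graph decompositions using random shifts. In \emph{SPAA}, 2013.

\bibitem{P85} L.~Pitt. A simple probabilistic approximation algorithm for vertex cover. Technical report, Yale University, 1985.

\bibitem{ZHR23} G.~Zuzic, B.~Haeupler, and A.~Roeyskoe. Sparse semi-oblivious routing: Few random paths suffice. In \emph{PODC}, 2023. arXiv:2301.06647.

\end{thebibliography}

\end{document}
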